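\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[$A_p$ distance weights by bisection]{A bisection proof of the characterization of Muckenhoupt $A_p$ distance weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of G\'omez Vargas' characterization of the sets $E\subset\mathbb{R}^n$ such that a non-zero power of $\dist(\cdot,E)$ is an $A_p$ weight, $1<p<\infty$. The main step follows a single nested sequence of cubes and ends with the intermediate value theorem. No Calder\'on--Zygmund decomposition, covering lemma, sparse bound or result about BMO is needed. The argument enlarges the admissible range of the volume fraction from $s<(1+2^n)^{-1}$ to $s<\frac12$, and it also yields the characterization by median porosity due to Pasquariello and Uriarte-Tuero.
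\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Powers of the distance to a set $E\subset\mathbb{R}^n$ are natural weights for differential equations on rough domains and for Hardy--Sobolev inequalities \cite{AIMAR,LOPEZ,DYDA}. The tools of weighted harmonic analysis apply to these \textit{distance weights} once they lie in a Muckenhoupt class $A_p$, so one would like to read that property off the geometry of $E$. For $p=1$ the answer is weak porosity, as shown by Vasin \cite{VASIN} on the circle and by Anderson et al.\ \cite{ANDERSON} in $\mathbb{R}^n$. The case $p>1$ was settled by G\'omez Vargas \cite{GOMEZ} and, independently, by Pasquariello and Uriarte-Tuero \cite{PASQUARIELLO}. Later work treats one-sided weights \cite{GOKSAN} and quasiconformal invariance \cite{KILPELAINEN}.

The condition found in \cite{GOMEZ} compares the large and the small holes that $E$ leaves in a cube. If a cube $Q$ meets $\overline{E}$, let $\cD_E(Q)$ be the family of its \textit{pores}, namely the dyadic subcubes of $Q$ that miss $\overline{E}$ but whose dyadic parent meets $\overline{E}$. For $0<s<1$, put
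\begin{align*}
\cL_Q(s)&=\sup\Big\{L\geq0:\sum_{Q'\in\cD_E(Q),\ l(Q')\geq L}|Q'|\geq s|Q|\Big\},\\
\cS_Q(s)&=\inf\Big\{L\geq0:\sum_{Q'\in\cD_E(Q),\ l(Q')\leq L}|Q'|\geq s|Q|\Big\},
\end{align*}
where $l(Q')$ is the side length of $Q'$, $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The condition reads
\begin{equation}
\label{eq:cond}
0<\frac{\cL_Q(s)}{\cS_Q(s)}\leq C_0\qquad\text{for every cube $Q$ that meets $\overline{E}$.}
\end{equation}
Our purpose is to give an elementary proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{GOMEZ}}]
\label{thm:main}
For a non-empty set $E\subset\mathbb{R}^n$, the following are equivalent.
\begin{itemize}
\item[(I)] Condition \eqref{eq:cond} holds for some $C_0>0$ and some $0<s<(1+2^n)^{-1}$.
\item[(II)] For each $1<p<\infty$ there is $\theta\neq0$ with $\dist(\cdot,E)^\theta\in A_p$.
\end{itemize}
\end{theorem}

The proof gives more at no extra cost. Condition \eqref{eq:cond} with any $s<\frac12$ implies (II), for all small $\theta$ of either sign, and (II) implies \eqref{eq:cond} for every $0<s<1$.

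The substance of the theorem is that (I) implies (II). In \cite{GOMEZ}, a stopping-time family of dyadic cubes is used to upgrade \eqref{eq:cond} to the bound $\cL_Q(t)\leq Ct^{-\sigma}\cS_Q(t)$ for all $t$. A second theorem then derives the $A_p$ condition from that bound, by turning integrals into sums over pores and distinguishing three positions of the cube. In \cite{PASQUARIELLO}, a sparse domination formula leads to a characterization of BMO by medians. This is applied to $\log\dist(\cdot,E)$, and one returns to weights through the link between BMO and $A_p$, which rests on the John--Nirenberg inequality \cite{JN}. The one-sided theory of \cite{GOKSAN} likewise passes through a John--Nirenberg inequality and a BMO space. Here all of this is replaced by Lemma~\ref{lem:bisect}, whose proof inspects one chain of cubes. Nothing beyond basic measure theory is assumed.

Section~\ref{sec2} rewrites \eqref{eq:cond} in terms of level sets of the distance function. Section~\ref{sec3} contains the bisection lemma, and Theorem~\ref{thm:main} is proved in Section~\ref{sec4}. Section~\ref{sec5}, which is not needed for the main theorem, obtains the characterization of \cite{PASQUARIELLO} from the same lemma.

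Several ingredients have precedents. Comparisons between distances and pore sizes like Lemma~\ref{lem:pores} occur in \cite{ANDERSON,GOMEZ}, and the passage from pores to medians of the distance function is a key step in \cite{PASQUARIELLO}. The principle that a bound such as \eqref{eq:sep} below forces exponential decay is due to John \cite{JOHN} and Str\"omberg \cite{STROMBERG}. We do not invoke their theorem, but prove what we need directly. The closest relative of Lemma~\ref{lem:bisect} is in the work of Cwikel, Sagher and Shvartsman \cite{CWIKEL}. They reduce the John--Str\"omberg inequality to the fact that two disjoint sets, both large compared with the rest of a cube, are simultaneously dense in some subcube. Our lemma is a variant of that fact for closed sets, with densities close to $\frac12$ in place of their $2^{-n}(3-2\sqrt2)$. Nested cubes and continuous deformations of cubes are familiar devices in this circle of ideas. What we offer is the short route they provide to Theorem~\ref{thm:main}.

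\section{Preliminary results on pores and distances}
\label{sec2}

Cubes are products $[a_1,a_1+l)\times\dots\times[a_n,a_n+l)$. Halving the sides of a cube $Q$ produces its $2^n$ children, and the dyadic subcubes of $Q$ are $Q$ and all its descendants. A weight is a locally integrable function $w$ with $w>0$ a.e., and $w\in A_p$ means that
$$[w]_{A_p}:=\sup_Q\Big(\fint_Qw\,dx\Big)\Big(\fint_Qw^{-\frac1{p-1}}dx\Big)^{p-1}<\infty.$$

Neither (I) nor (II) changes when $E$ is replaced by $\overline{E}$, so from now on $E$ is closed and non-empty. We write $d=\dist(\cdot,E)$ and denote by
$$P_Q(A)=\frac{|A\cap Q|}{|Q|}$$
the density of a set $A$ in a cube $Q$. For $x\in Q\setminus E$, let $h_Q(x)$ be the side length of the largest dyadic subcube of $Q$ that contains $x$ and misses $E$, and let $h_Q=0$ on $Q\cap E$. These maximal cubes exist because $E$ is closed, and they partition $Q\setminus E$. If $Q$ meets $E$ they are its pores; otherwise $h_Q\equiv l(Q)$.

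Suppose that $|E|=0$ and that $Q$ meets $E$. Then the numbers $v_j=P_Q(h_Q=2^{-j}l(Q))$, $j\geq1$, add up to $1$. By definition, $\cL_Q(s)=2^{-i}l(Q)$ for the first $i$ with $v_1+\dots+v_i\geq s$, and $\cS_Q(s)=2^{-j}l(Q)$ for the last $j$ with $v_j+v_{j+1}+\dots\geq s$. Hence $\cL=\cL_Q(s)$ and $\cS=\cS_Q(s)$ are positive and finite, and
\begin{equation}
\label{eq:quant}
P_Q(h_Q>\cL)<s\leq P_Q(h_Q\geq\cL),\qquad P_Q(h_Q<\cS)<s\leq P_Q(h_Q\leq\cS).
\end{equation}

\begin{lemma}
\label{lem:pores}
For every cube $Q$ and every $\varepsilon>0$ we have $P_Q(d<\varepsilon h_Q)\leq2n\varepsilon$. If $Q$ meets $E$, then also $d\leq2\sqrt n\,h_Q$ on $Q$.
\end{lemma}

\begin{proof}
If a cube $Q'$ misses $E$, its points with $d<\varepsilon l(Q')$ lie within $\varepsilon l(Q')$ of one of its $2n$ faces, so they have measure at most $2n\varepsilon|Q'|$. Summing over the maximal cubes gives the first claim. The second holds because the parent of a pore $Q'$ meets $E$ and has diameter $2\sqrt n\,l(Q')$.
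\end{proof}

We deduce that, under \eqref{eq:cond}, very different values of $d$ cannot both be frequent in the same cube.

\begin{lemma}
\label{lem:sep}
Suppose that \eqref{eq:cond} holds with $0<s<\frac12$. Then $|E|=0$, and there are $0<\delta<\frac12$ and $K>1$ such that
\begin{equation}
\label{eq:sep}
\min\{P_Q(d\leq\lambda),\,P_Q(d\geq K\lambda)\}\leq\delta\qquad\text{for every cube $Q$ and every $\lambda>0$.}
\end{equation}
\end{lemma}

\begin{proof}
The quotient in \eqref{eq:cond} can be positive only if the pores of $Q$ have total measure at least $s|Q|$. Thus $P_Q(E)\leq1-s$ for all cubes, and $|E|=0$ by the Lebesgue density theorem.

We may assume $C_0\geq1$. Choose $\varepsilon>0$ with $\delta:=s+2n\varepsilon<\frac12$, and let $K=1+2\sqrt n\,C_0/\varepsilon$. First let $Q$ meet $E$; we use \eqref{eq:quant} and Lemma~\ref{lem:pores}. If $\lambda<\varepsilon\cS$, then
$$P_Q(d\leq\lambda)\leq P_Q(h_Q<\cS)+P_Q(d<\varepsilon h_Q)\leq s+2n\varepsilon.$$
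If $\lambda\geq\varepsilon\cS$, then $K\lambda>2\sqrt n\,C_0\cS\geq2\sqrt n\,\cL$, so
$$P_Q(d\geq K\lambda)\leq P_Q(h_Q>\cL)\leq s.$$
Now let $Q$ miss $E$. If $\lambda<\varepsilon l(Q)$, then $P_Q(d\leq\lambda)\leq2n\varepsilon$ by Lemma~\ref{lem:pores}. Otherwise $K\lambda-\lambda>\diam Q$, and $Q$ misses one of the two sets in \eqref{eq:sep} because $d$ is $1$-Lipschitz.
\end{proof}

\section{A bisection lemma}
\label{sec3}

The next lemma says that two sets which are never simultaneously dense in a cube must leave a substantial gap between them. For Theorem~\ref{thm:main} only $\tau=\frac12$ is needed.

\begin{lemma}
\label{lem:bisect}
Let $\tau,\delta>0$ satisfy $\tau+\delta<1$, and put $\eta=2^{-n}(1-\tau-\delta)$. Let $A,B\subset\mathbb{R}^n$ be disjoint closed sets such that every cube $R$ with $P_R(A)=\tau$ has $P_R(B)\leq\delta$. Then
$$|Q\cap A|\leq(1-\eta)\,|Q\setminus B|\qquad\text{for every cube $Q$ with $P_Q(A)\leq\tau$.}$$
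\end{lemma}

\begin{proof}
Suppose that the inequality fails for such a cube $Q$. Both sides are additive over the children of $Q$, so it fails for one of them. Repeating this, we obtain cubes $Q=Q_0\supset Q_1\supset\cdots$, each a child of the previous one, with
\begin{equation}
\label{eq:chain}
|Q_k\cap A|>(1-\eta)\,|Q_k\setminus B|.
\end{equation}
In particular, each $Q_k$ meets $A$, and the gap $G=\mathbb{R}^n\setminus(A\cup B)$ satisfies
$$|Q_k\cap G|=|Q_k\setminus B|-|Q_k\cap A|<\eta|Q_k|.$$

The compact set $A\cap\overline{Q}$ is at positive distance from $B$. So for large $k$ the cube $Q_k$ misses $B$, and then \eqref{eq:chain} gives $P_{Q_k}(A)>1-\eta>\tau$. Hence there is $k$ with
$$P_{Q_k}(A)\leq\tau<P_{Q_{k+1}}(A).$$
Shrink $Q_k$ to $Q_{k+1}$ by dilations about their common vertex. The density of $A$ varies continuously, so some cube $R$ with $Q_{k+1}\subset R\subset Q_k$ has $P_R(A)=\tau$. Since $P_R(G)\leq2^nP_{Q_k}(G)<2^n\eta$, we reach the contradiction
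\[
1=P_R(A)+P_R(B)+P_R(G)<\tau+\delta+2^n\eta=1.\qedhere
\]
\end{proof}

\begin{remark}
The factor $2^n$ between the volumes of a cube and its child is charged only to the gap, where it is absorbed by $\eta$. In \cite{GOMEZ} it multiplies $s$, which is the origin of the restriction $s<(1+2^n)^{-1}$.
\end{remark}

\section{Characterization of $A_p$ sets}
\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(I)$\implies$(II). Assume \eqref{eq:cond} with any $0<s<\frac12$. Take $\delta$ and $K$ from Lemma~\ref{lem:sep}, and let $\eta=2^{-n}(\frac12-\delta)$. By \eqref{eq:sep}, for each $\lambda>0$ the disjoint closed sets $\{d\leq\lambda\}$ and $\{d\geq K\lambda\}$, taken in either order, satisfy the hypothesis of Lemma~\ref{lem:bisect} with $\tau=\frac12$.

Fix a cube $Q$ and a median $m$ of $d$ on $Q$, so that $P_Q(d>m)\leq\frac12$ and $P_Q(d<m)\leq\frac12$. Since $|E|=0$, we have $m>0$. For every integer $k\geq0$, Lemma~\ref{lem:bisect} gives
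\begin{align*}
P_Q(d\geq K^{k+1}m)&\leq(1-\eta)\,P_Q(d>K^km),\\
P_Q(d\leq K^{-k-1}m)&\leq(1-\eta)\,P_Q(d<K^{-k}m).
\end{align*}
Let $u=\max\{d/m,\,m/d\}\geq1$. Adding the two lines, $P_Q(u\geq K^{k+1})\leq(1-\eta)P_Q(u>K^k)$, and therefore $P_Q(u\geq K^k)\leq(1-\eta)^k$. Choose $\alpha>0$ with $K^\alpha(1-\eta)<1$. Then
$$\fint_Qu^\alpha dx\leq\sum_{k=0}^\infty K^{(k+1)\alpha}(1-\eta)^k=:M<\infty,$$
where $\alpha$ and $M$ do not depend on $Q$.

Given $1<p<\infty$, let $0<|\theta|\leq\alpha\min\{1,p-1\}$. Both $(d/m)^\theta$ and $(d/m)^{-\theta/(p-1)}$ are at most $u^\alpha$. Thus $d^\theta$ is a weight, and
$$\Big(\fint_Qd^\theta dx\Big)\Big(\fint_Qd^{-\frac{\theta}{p-1}}dx\Big)^{p-1}\leq m^\theta M\cdot m^{-\theta}M^{p-1}=M^p.$$

(II)$\implies$(I). Take $\theta\neq0$ with $d^\theta\in A_2$. A weight is positive and finite a.e., so $|E|=0$. The $A_2$ condition is unchanged by $\theta\mapsto-\theta$, so we may assume $\theta>0$. Fix any $0<s<1$, put $\varepsilon=s/(4n)$, and let $Q$ meet $E$. By \eqref{eq:quant} and Lemma~\ref{lem:pores},
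$$P_Q(d\geq\varepsilon\cL)\geq P_Q(h_Q\geq\cL)-2n\varepsilon\geq\frac s2,\qquad P_Q(d\leq2\sqrt n\,\cS)\geq P_Q(h_Q\leq\cS)\geq s.$$
Consequently,
$$[d^\theta]_{A_2}\geq\fint_Qd^\theta dx\,\fint_Qd^{-\theta}dx\geq\frac{s^2}{2}\Big(\frac{\varepsilon\cL}{2\sqrt n\,\cS}\Big)^\theta.$$
This bounds the positive number $\cL/\cS$ independently of $Q$, which is \eqref{eq:cond}.
\end{proof}

\section{Further results: median porosity}
\label{sec5}

The characterization in \cite{PASQUARIELLO} compares pore sizes at two arbitrary volume fractions. For closed sets of measure zero, the median porosity condition introduced there takes the form \eqref{eq:median} below. The same argument covers it once the median of $d$ is replaced by another quantile.

\begin{theorem}[{\cite{PASQUARIELLO}}]
\label{thm:median}
Let $E\subset\mathbb{R}^n$ be closed and non-empty with $|E|=0$, and let $0<a<b<1$. Then \textup{(II)} holds if and only if there is $C_0\geq1$ such that
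\begin{equation}
\label{eq:median}
\cL_Q(a)\leq C_0\,\cL_Q(b)\qquad\text{for every cube $Q$ that meets $E$.}
\end{equation}
\end{theorem}

\begin{proof}
Assume (II). By Section~\ref{sec4}, \eqref{eq:cond} holds with $s=\min\{a,1-b\}$. By \eqref{eq:quant} we have $P_Q(h_Q\leq\cL_Q(b))>1-b\geq s$, so $\cS_Q(s)\leq\cL_Q(b)$. Hence
$$\cL_Q(a)\leq\cL_Q(s)\leq C_0\cS_Q(s)\leq C_0\cL_Q(b).$$

Conversely, assume \eqref{eq:median}. Choose $t$ and $\varepsilon>0$ with $a<t<b-2n\varepsilon$, and let $K=1+2\sqrt n\,C_0/\varepsilon$. By \eqref{eq:quant}, $P_Q(h_Q>\cL_Q(a))\leq a$ and $P_Q(h_Q<\cL_Q(b))\leq1-b$. So the estimates in the proof of Lemma~\ref{lem:sep}, with $\cL_Q(a)$ and $\cL_Q(b)$ in place of $\cL$ and $\cS$, show that for every cube $Q$ and every $\lambda>0$,
$$P_Q(d\leq\lambda)\leq1-b+2n\varepsilon<1-t\qquad\text{or}\qquad P_Q(d\geq K\lambda)\leq a<t.$$
Thus Lemma~\ref{lem:bisect} applies to $A=\{d\geq K\lambda\}$ and $B=\{d\leq\lambda\}$ with $(\tau,\delta)=(t,1-b+2n\varepsilon)$, and to the same sets in the opposite order with $(\tau,\delta)=(1-t,a)$. Let $\eta$ be the smaller of the two resulting constants. Given $Q$, choose $m>0$ with $P_Q(d>m)\leq t$ and $P_Q(d<m)\leq1-t$. The two level set inequalities of Section~\ref{sec4} hold for these $m$ and $\eta$, and (II) follows from them as before.
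\end{proof}

\end{document}
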